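```latex
\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{Godbersen's inequality for several convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Godbersen's inequality, recently proved by Kotrbat\'y and Mouamine, bounds the mixed volumes of a convex body and its reflection. Its polarized form asserts that reflecting $k$ of the $n$ arguments of a mixed volume multiplies it by at most $\binom{n}{k}$. We prove this sharp bound for arbitrary convex bodies whenever $n \ge 10^5 k^{14}$. We also prove it for all $n$ and $k$ when the reflected bodies, or the remaining ones, take at most two distinct values, and we show that the constant $n^k/k!$ is always valid. The main new tool is a stability estimate for the van der Waerden inequality for mixed volumes. In full generality the polarized inequality remains open.
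\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mathcal K^n$ is the class of nonempty compact convex subsets of $\R^n$, and a member of $\mathcal K^n$ with interior points is called a convex body. Mixed volume in $\R^n$ is denoted by $V_n$, and an argument written $K[j]$ is repeated $j$ times. For a tuple $M = (M_1, \dots, M_n)$ and a set $I \subset \{1, \dots, n\}$, the subtuple indexed by $I$ is denoted by $M_I$.

The following statement was conjectured by Godbersen \cite{God} in 1938. After partial results such as \cite{AEFO,ASS}, the inequality was proved by Kotrbat\'y and Mouamine \cite{KM}. The equality case for general bodies is due to Friedland, Putterman and Szusterman \cite{FPS} and, independently, to Fry\v{s}, Kotrbat\'y, Mouamine and Wang \cite{FKMW}.

\begin{thm}[{\cite{KM,FPS,FKMW}}]\label{thm:godbersen}
If $K \subset \R^n$ is a convex body and $1 \le k \le n-1$, then
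\[V_n(-K[k], K[n-k]) \le \binom{n}{k} \vol_n(K),\]
and equality holds exactly for simplices.
\end{thm}

The two mixed volumes compared here differ by the reflection of $k$ arguments. It is natural to expect that the arguments need not be equal.

\begin{conj}[Polarized Godbersen inequality]\label{conj:polarized}
For $K_1, \dots, K_n \in \mathcal K^n$ and $1 \le k \le n-1$,
\begin{equation}\label{eq:polarized}
V_n(-K_1, \dots, -K_k, K_{k+1}, \dots, K_n) \le \binom{n}{k} V_n(K_1, \dots, K_n).
\end{equation}
\end{conj}

The constant is attained when all the $K_i$ are the same simplex. Reflecting all $n$ arguments does not change a mixed volume, so the two groups of bodies, and the numbers $k$ and $n-k$, play symmetric roles. The case $k=1$ is classical, since a translate of $-K_1$ lies in $nK_1$. Summing \eqref{eq:polarized} over all choices of reflected bodies would give
\begin{equation}\label{eq:polarized_rs}
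V_n(K_1 - K_1, \dots, K_n - K_n) \le \binom{2n}{n} V_n(K_1, \dots, K_n),
\end{equation}
the polarized form of the Rogers--Shephard inequality \cite{RS}. For lattice polytopes, Bernstein's theorem turns \eqref{eq:polarized} into a statement about generic sparse polynomial systems: substituting $x^{-1}$ for $x$ in $k$ of the equations multiplies the number of solutions in the torus by at most $\binom nk$. None of this follows formally from Theorem \ref{thm:godbersen}, because an inequality between two polynomials does not pass to their coefficients.

Our first main result proves the conjecture, with no restriction on the bodies, for each $k$ in all dimensions beyond a polynomial threshold.

\begin{thm}\label{thm:high_dim}
Let $1 \le k \le n-1$ and $m = \min\{k, n-k\}$. If $n \ge 10^5 m^{14}$, then \eqref{eq:polarized} holds for all $K_1, \dots, K_n \in \mathcal K^n$.
\end{thm}

Our second main result has no restriction on $n$ or $k$, and leaves one of the two groups of bodies arbitrary.

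\begin{thm}\label{thm:two_bodies}
Inequality \eqref{eq:polarized} holds whenever there are at most two distinct sets among $K_1, \dots, K_k$, or at most two distinct sets among $K_{k+1}, \dots, K_n$. In particular it holds for $k = 2$ in every dimension.
\end{thm}

The method also gives an unconditional bound, which is asymptotically sharp when $m = o(\sqrt n)$.

\begin{prop}\label{prop:general}
For all $K_1, \dots, K_n \in \mathcal K^n$ and $1 \le k \le n-1$, inequality \eqref{eq:polarized} holds with $n^m/m!$ in place of $\binom nk$, where $m = \min\{k, n-k\}$.
\end{prop}

We do not prove Conjecture \ref{conj:polarized} in full. Our results do not give the sharp constant when $n < 10^5 m^{14}$ and each group contains at least three distinct bodies. This range includes the terms with $k$ near $n/2$, so we do not obtain \eqref{eq:polarized_rs}.

The proofs run as follows. The argument of \cite{KM} can be carried out with $n$ arbitrary auxiliary bodies on the diagonal of $\R^{2n}$. We choose them from among $K_1, \dots, K_k$ by an extremal rule. This bounds the left-hand side of \eqref{eq:polarized} by a sum of $\binom nk$ mixed volumes without reflections, in each of which $K_1, \dots, K_k$ are replaced by some of these same bodies, possibly with repetitions (Corollary \ref{cor:selection}). If there are only two distinct bodies, a dilation makes $V_n(K_1, \dots, K_n)$ the largest possible term, and Theorem \ref{thm:two_bodies} follows.

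In general no such dilation exists, and we must estimate the average of the terms. After a suitable normalization, this average would be at most $1$ if the $k$ bodies were sampled with replacement, while $V_n(K_1, \dots, K_n) \ge 1$ by Gurvits's van der Waerden inequality for mixed volumes. The sampling is in fact without replacement, which creates an error. Since both bounds are equalities for homothetic bodies, the error has to be absorbed exactly, however large $n$ is. We show that the error is at most a multiple of a certain concavity defect $S$ (Lemma \ref{lem:average}), and that the same defect bounds the gain in the van der Waerden inequality from below (Theorem \ref{thm:stability}). Comparing the two gives Theorem \ref{thm:high_dim}.

Section \ref{sec:preliminaries} collects the standard facts that we need, and \S\ref{sec:reduction} carries out the reduction just described. Theorem \ref{thm:two_bodies} is proved in \S\ref{sec:two_bodies}, the stability estimate in \S\ref{sec:stability}, and Proposition \ref{prop:general} and Theorem \ref{thm:high_dim} in \S\ref{sec:high_dim}.

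\subsection*{Related work}
The lifting to $\R^{2n}$ is the idea of \cite{KM}, and Proposition \ref{prop:lifted} is only its multilinear form. For equal auxiliary bodies, that proposition is a reflected version of the reverse Khovanskii--Teissier inequality \cite{LX,JL}. An unpublished ``two-body Godbersen inequality'' of Fry\v{s} is mentioned in \cite{FPS}. We have not seen it, but presume that it is the case $K_1 = \dots = K_k$, $K_{k+1} = \dots = K_n$ of \eqref{eq:polarized}, and we make no claim to that case.

Lemma \ref{lem:gurvits} is due to Gurvits \cite{Gur}; we reprove it because we need the point produced by the last step of his induction. Lemma \ref{lem:descent} adapts the averaging argument from Egorychev's solution of the van der Waerden problem for permanents \cite{Ego}. Lemma \ref{lem:average} is a local estimate for Bernstein coefficients, in the spirit of the effective version of P\'olya's theorem in \cite{PR}.

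\section{Preliminaries}\label{sec:preliminaries}

All facts about mixed volumes quoted in this section are in Schneider's monograph \cite{Sch}. We use the following properties freely.

\begin{enumerate}
\item[(i)] $V_n$ is symmetric, continuous, non-negative, monotone under inclusion and Minkowski linear in each argument. It is positive if all its arguments are convex bodies.
\item[(ii)] Applying one linear map $T$ to all arguments multiplies $V_n$ by $|\det T|$.
\item[(iii)] $V_n$ vanishes if more than $d$ of its arguments lie in a common subspace of dimension $d$.
\end{enumerate}

Let $i_1(x) = (x,0)$, $i_2(x) = (0,x)$ and $\Delta(x) = (x,x)$ be the three standard embeddings of $\R^n$ in $\R^{2n}$, and let $\pi(x,y) = y$. We need one case of the projection formula.

\begin{lem}[{\cite[Theorem 5.3.1]{Sch}}]\label{lem:projection}
For $L_1, \dots, L_n \in \mathcal K^n$ and $Q_1, \dots, Q_n \in \mathcal K^{2n}$,
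\[\binom{2n}{n} V_{2n}(i_1 L_1, \dots, i_1 L_n, Q_1, \dots, Q_n) = V_n(L_1, \dots, L_n)\, V_n(\pi Q_1, \dots, \pi Q_n).\]
\end{lem}

The Alexandrov--Fenchel inequality \cite[\S 7.3]{Sch} is used in the following form.

\begin{thm}\label{thm:af}
Let $K, L$ be convex bodies and let $\C$ be a tuple of $n-k$ convex bodies. Then the positive sequence $V_n(K[j], L[k-j], \C)$, $0 \le j \le k$, is log-concave. Consequently,
\begin{equation}\label{eq:minkowski}
V_n(K, L[k-1], \C)^k \ge V_n(K[k], \C)\, V_n(L[k], \C)^{k-1}.
\end{equation}
\end{thm}

We also need Markov's inequality \cite[\S 5.1]{BE}.

\begin{lem}\label{lem:markov}
A real polynomial $q$ of degree at most $k$ satisfies $\max_{[0,1]} |q'| \le 2k^2 \max_{[0,1]} |q|$.
\end{lem}

By adding a small ball to every $K_i$ and using continuity, it suffices to prove our results for convex bodies. Both sides of \eqref{eq:polarized} are homogeneous of degree one in each $K_i$, so we may dilate the bodies separately. Finally, by the symmetry between the two groups, we may assume that the hypothesis in question concerns the first group.

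\section{Reduction to mixed volumes without reflections}\label{sec:reduction}

In this section $1 \le k \le n-1$, the sets $K_1, \dots, K_n$ are convex bodies, and $\C = (K_{k+1}, \dots, K_n)$. Sums over $I$ range over the $k$-element subsets of $\{1, \dots, n\}$.

\begin{prop}\label{prop:lifted}
For every $M = (M_1, \dots, M_n) \in (\mathcal K^n)^n$,
\begin{equation}\label{eq:lifted}
V_n(M)\, V_n(-K_1, \dots, -K_k, \C) \le \sum_{I} V_n(K_1, \dots, K_k, M_{I^c})\, V_n(M_I, \C).
\end{equation}
\end{prop}

\begin{proof}
Consider
\[W = \binom{2n}{n} V_{2n}(\Delta M_1, \dots, \Delta M_n, i_1 K_1, \dots, i_1 K_k, i_2 K_{k+1}, \dots, i_2 K_n).\]
The shear $T(x,y) = (x, y-x)$ has determinant $1$ and satisfies $T\Delta = i_1$, $\pi T i_1 = -\mathrm{id}$ and $\pi T i_2 = \mathrm{id}$. By (ii) and Lemma \ref{lem:projection}, $W$ equals the left-hand side of \eqref{eq:lifted}.

Now replace each $\Delta M_s$ by the larger set $i_1 M_s + i_2 M_s$ and expand. A term of the expansion is determined by the set $I$ of indices $s$ for which $i_2 M_s$ is chosen. By (iii) the term vanishes unless $|I| = k$. In that case Lemma \ref{lem:projection} evaluates it as $V_n(K_1, \dots, K_k, M_{I^c}) V_n(M_I, \C)$.
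\end{proof}

A suitable choice of $M$ removes the first factor on each side of \eqref{eq:lifted}.

\begin{cor}\label{cor:selection}
There are $M_1, \dots, M_n \in \{K_1, \dots, K_k\}$ such that
\[V_n(-K_1, \dots, -K_k, \C) \le \sum_{I} V_n(M_I, \C).\]
\end{cor}

\begin{proof}
Put $M_s = K_s$ for $s \le k$. Choose $M_{k+1}, \dots, M_n$ from $\{K_1, \dots, K_k\}$, with repetitions allowed, so as to maximize
\[V_n(M) = V_n(K_1, \dots, K_k, M_{k+1}, \dots, M_n).\]
For every $I$, the tuple $M_{I^c}$ is one of the competitors in this maximization. Hence $V_n(K_1, \dots, K_k, M_{I^c}) \le V_n(M)$. Insert this in \eqref{eq:lifted} and divide by $V_n(M) > 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:two_bodies}: two reflected bodies}\label{sec:two_bodies}

\begin{proof}[Proof of Theorem \ref{thm:two_bodies}]
Suppose that $a$ of the bodies $K_1, \dots, K_k$ equal $K$ and the other $k-a$ equal $L$. Let $b_j = V_n(K[j], L[k-j], \C)$. The sequence $\log b_j$ is concave by Theorem \ref{thm:af}, so it has a supporting line at $j = a$. Thus there is $\lambda > 0$ with $\lambda^j b_j \le \lambda^a b_a$ for all $j$. After replacing $K$ by $\lambda K$, we have $b_j \le b_a = V_n(K_1, \dots, K_n)$ for all $j$. Each of the $\binom nk$ terms in Corollary \ref{cor:selection} is one of the $b_j$, and \eqref{eq:polarized} follows.
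\end{proof}

This termwise comparison is impossible in general. Let $k = 4 < n$, let $K_j = [0,e_j]$ for $j > 4$, and let
\[K_1 = [0,e_1] + [0,e_2], \quad K_2 = [0,e_2] + [0,e_3], \quad K_3 = [0,e_3] + [0,e_4], \quad K_4 = [0,e_4] + [0,e_1].\]
Then $n!\,V_n(K_1, \dots, K_n) = 2$, while $n!\,V_n(K_1[2], K_3[2], \C) = n!\,V_n(K_2[2], K_4[2], \C) = 4$. However the bodies are dilated, one of the last two mixed volumes exceeds the first. So for Theorem \ref{thm:high_dim} we must use the averaging over $I$.

\section{Stability in the van der Waerden inequality}\label{sec:stability}

Fix a tuple $\C$ of $n-k$ convex bodies, and abbreviate $\langle A_1, \dots, A_k \rangle = V_n(A_1, \dots, A_k, \C)$. For $x \in \R_+^k$ put
\[\sigma(x) = \sum_{i=1}^k x_i, \qquad \Pi(x) = \prod_{i=1}^k (k x_i).\]
Let $\Sigma = \{x \in \R_+^k : \sigma(x) = 1\}$, with relative interior $\Sigma^\circ$ and center $u = (1/k, \dots, 1/k)$. Note that $\Pi \le 1$ on $\Sigma$.

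Let $L = (L_1, \dots, L_k)$ be a tuple of convex bodies. For $x, y \in \R_+^k$ with $y \ne 0$, define
\[L_x = \sum_{i=1}^k x_i L_i, \qquad b(x) = \langle L_x[k] \rangle, \qquad \lambda_y(x) = b(y)^{\frac1k - 1} \langle L_x, L_y[k-1] \rangle.\]
Then $b$ is a homogeneous polynomial of degree $k$ in which every monomial has a positive coefficient, and $\lambda_y$ is linear. By \eqref{eq:minkowski},
\begin{equation}\label{eq:tangent}
b(x)^{1/k} \le \lambda_y(x), \qquad \text{with equality at } x = y.
\end{equation}
In particular $b^{1/k} = \min_y \lambda_y$ is concave. We call $L$ \emph{normalized} if $\langle L_i, L_u[k-1] \rangle = 1$ for every $i$.

\begin{lem}\label{lem:normalization}
\leavevmode
\begin{enumerate}
\item[(a)] The ratio $b/\Pi$ attains its minimum on $\Sigma^\circ$. If $x$ is a minimizer, then the bodies $L_i' = k x_i b(x)^{-1/k} L_i$ form a normalized tuple, and $\langle L' \rangle = \langle L \rangle\, \Pi(x)/b(x)$.
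\item[(b)] If $L$ is normalized, then $\Pi \le b \le \sigma^k$ on $\R_+^k$, and $u$ is the only point of $\Sigma$ where $b = \Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $b > 0$ on $\Sigma$, the ratio tends to infinity at the boundary of $\Sigma$, so a minimizer $x$ exists. The ratio is homogeneous of degree zero, so $x$ is a critical point in the open orthant. Thus $x_i \partial_i b(x) = b(x)$ for all $i$. As $L'_u = b(x)^{-1/k} L_x$, this says that $L'$ is normalized. The formula for $\langle L' \rangle$ follows from multilinearity.

(b) We have $b(u) = 1$ and $\lambda_u = \sigma$, so the upper bound is \eqref{eq:tangent}. Write $b(x) = \sum_c p_c \prod_i (k x_i)^{c_i}$, where $c$ ranges over the exponents of degree $k$ and $p_c > 0$. Then $\sum_c p_c = b(u) = 1$ and $\sum_c p_c c_i = \frac1k \partial_i b(u) = 1$. The weighted arithmetic-geometric mean inequality gives $b \ge \Pi$. Equality forces the monomials $(k x_i)^k$ to be equal to one another.
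\end{proof}

\begin{lem}[Gurvits \cite{Gur}]\label{lem:gurvits}
For any tuple $L$ of convex bodies, $\min_{\Sigma^\circ} b/\Pi \le \langle L \rangle$. More precisely, if $k \ge 2$, then for each $i$ there is $x \in \Sigma^\circ$ such that
\begin{equation}\label{eq:gurvits}
\lambda_y(x)^k \le \langle L \rangle\, \Pi(x), \qquad \text{where } y = \frac{x - x_i e_i}{1 - x_i}.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $k$, for all $\C$ simultaneously. The first assertion is trivial for $k = 1$. For $k \ge 2$ it follows from \eqref{eq:gurvits} and \eqref{eq:tangent}, so it remains to prove \eqref{eq:gurvits}.

Apply the induction hypothesis to the bodies $L_j$, $j \ne i$, with $L_i$ adjoined to $\C$. We obtain $y \in \Sigma$, with $y_i = 0$ and all other coordinates positive, such that
\[B := \langle L_i, L_y[k-1] \rangle \le \langle L \rangle\, (k-1)^{k-1} \prod_{j \ne i} y_j.\]
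Put $A = b(y)$, $s = A/((k-1)B)$ and $\tilde x = y + s e_i$. Then
\[\lambda_y(\tilde x)^k = \Big(\frac{k}{k-1}\Big)^k A, \qquad \Pi(\tilde x) = k^k s \prod_{j \ne i} y_j \ge \Big(\frac{k}{k-1}\Big)^k \frac{A}{\langle L \rangle}.\]
By homogeneity, $x = \tilde x/(1+s)$ satisfies \eqref{eq:gurvits}.
\end{proof}

From now on $k \ge 2$ and $L$ is normalized. By the last two lemmas,
\[\eps(L) := \langle L \rangle - 1 \ge 0.\]
On $\Sigma$ define $h = 1 - b$ and $\psi = 1 - b^{1/k}$. The function $\psi$ is convex, $\psi(u) = 0$, and
\begin{equation}\label{eq:h_psi}
0 \le \psi \le h \le k \psi.
\end{equation}
For $t > 0$ consider the simplex
\[N_t = \Big\{ x \in \R^k : \sigma(x) = 1, \ \ k x_j \le 1 + \frac{t}{2(k-1)} \text{ for all } j \Big\},\]
and let $N = N_1$. Then $N_t = u + t(N - u)$ and $N \subset \Sigma^\circ$. The vertices of $N$ are
\[z_i = u + \frac{u - e_i}{2(k-1)}, \qquad i = 1, \dots, k;\]
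each $z_i$ lies halfway between $u$ and the center of the facet $\{x_i = 0\}$ of $\Sigma$. The \emph{concavity defect} of $L$ is
\[S(L) = \max_N \psi = \max_i \psi(z_i).\]
It vanishes when the $L_i$ are homothetic. The goal of this section is the following estimate.

\begin{thm}\label{thm:stability}
Every normalized tuple $L$ satisfies
\begin{equation}\label{eq:stability}
\eps(L) \ge \min\Big\{ \frac{S(L)}{64 k^4}, \ \frac{1}{10^5 k^{12}} \Big\}.
\end{equation}
\end{thm}

Put $\delta = 1/(100 k^7)$. We first treat tuples whose defect is at most $\delta$.

\begin{lem}\label{lem:local}
Inequality \eqref{eq:stability} holds if $S(L) \le \delta$.
\end{lem}

\begin{proof}
Write $S = S(L)$ and $\eps = \eps(L)$, and put $\tau = 1/(64 k^5)$. We assume that $\eps < 10^{-5} k^{-12}$ and prove that $S \le 64 k^4 \eps$.

\emph{Step 1: $h$ is small near $u$.} For $z \in N$, the polynomial $q(t) = h(u + t(z-u))$ takes values in $[0, kS]$ on $[0,1]$. Also $q(0) = q'(0) = 0$, since $h$ has a minimum at the interior point $u$. Applying Lemma \ref{lem:markov} twice gives $|q''| \le 4 k^5 S$ on $[0,1]$. Hence
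\begin{equation}\label{eq:quadratic}
\psi \le h \le 2 k^5 t^2 S \quad \text{on } N_t, \qquad 0 < t \le 1.
\end{equation}

\emph{Step 2: localization.} We claim that the set
\[\Omega = \{x \in \Sigma^\circ : b(x) \le (1 + \eps)\Pi(x)\}\]
is contained in $N_\tau$. Let $a = \tau/(2(k-1))$. At a point $x$ of the relative boundary of $N_\tau$, one of the numbers $k x_j - 1$ equals $a$, and their sum is zero. Using $1 + w \le e^w$ for the other coordinates, we get
\[\Pi(x) \le (1+a) e^{-a} \le e^{-a^2/3} \le \exp\Big(-\frac{\tau^2}{12 k^2}\Big).\]
By \eqref{eq:quadratic} and $S \le \delta$, we also have $b(x) \ge 1 - \tau^2/(50 k^2)$. Therefore
\[\frac{b(x)}{\Pi(x)} \ge 1 + \frac{\tau^2}{20 k^2} = 1 + \frac{1}{81920\, k^{12}} > 1 + \eps,\]
so $\Omega$ does not meet the relative boundary of $N_\tau$. Since $b$ has positive coefficients, $\log(b/\Pi)$ is a convex function of $(\log x_1, \dots, \log x_k)$. Thus $\Omega$ is a continuous image of a convex set, and so it is connected. As $u \in \Omega$, the claim follows.

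\emph{Step 3: a good point on each facet of $\Sigma$.} Fix $i$, and let $x, y$ be as in \eqref{eq:gurvits}. Then $x \in \Omega \subset N_\tau$ by \eqref{eq:tangent}, and
\[\lambda_y(x) \le (1 + \eps)^{1/k} \le 1 + \eps/k.\]
We have $k x_j \le 1 + a$ for all $j$, and hence $k(1 - x_i) \ge (k-1)(1-a)$. It follows that for $j \ne i$,
\begin{equation}\label{eq:y_bounds}
\frac{1}{k-1} - 4a \le y_j \le \frac{1 + 4a}{k-1};
\end{equation}
the lower bound is obtained by subtracting the upper bounds for the other $k-2$ nonzero coordinates from $1$. Since $4ak \le 1/2$, the upper bound shows that $y \in N_3$. So the point $x' = (1 - \tau) x + \tau y$ lies in $N_{4\tau}$, and \eqref{eq:quadratic} gives
\[\psi(x') \le 32 k^5 \tau^2 S = \tau S/2.\]
On the other hand, by \eqref{eq:tangent} and the linearity of $\lambda_y$,
\[1 - \psi(x') \le \lambda_y(x') = (1 - \tau) \lambda_y(x) + \tau (1 - \psi(y)) \le 1 + \frac{\eps}{k} - \tau \psi(y).\]
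Combining the last two displays, we obtain
\begin{equation}\label{eq:psi_y}
\psi(y) \le \frac S2 + 64 k^4 \eps.
\end{equation}

\emph{Step 4: conclusion.} Let $w = 2 z_i - y$. Then $\sigma(w) = 1$ and $w_i = 1/k$, and for $j \ne i$ we have, by \eqref{eq:y_bounds},
\[w_j = \frac1k + \frac{1}{k-1} - y_j \le \frac1k + 4a.\]
Thus $w \in N_{4k\tau} \subset N_{1/2}$, and $\psi(w) \le S/2$ by convexity. With \eqref{eq:psi_y} this yields
\[\psi(z_i) \le \frac{\psi(y) + \psi(w)}{2} \le \frac S2 + 32 k^4 \eps.\]
Taking the maximum over $i$ gives $S \le 64 k^4 \eps$.
\end{proof}

The next lemma reduces the general case to the one just treated.

\begin{lem}\label{lem:descent}
If $L$ is normalized and $S(L) > \delta$, then there is a normalized tuple $P$ with $S(P) = \delta$ and $\langle P \rangle \le \langle L \rangle$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of $(x^1, \dots, x^k) \in (\R_+^k)^k$ for which the tuple $P = (L_{x^1}, \dots, L_{x^k})$ is normalized. The normalization forces each $x^l$ to be nonzero, so $P$ consists of convex bodies. The set $\mathcal F$ is closed. It is also bounded, because $b(\frac1k \sum_l x^l) = 1$ and $b \ge \sigma^k \min_\Sigma b$. The functions $S(P)$ and $\langle P \rangle$ are continuous on $\mathcal F$.

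The compact set $\mathcal F_\delta = \mathcal F \cap \{S \ge \delta\}$ contains the point $(e_1, \dots, e_k)$, which represents $L$. Among the minimizers of $\langle P \rangle$ on $\mathcal F_\delta$, choose one for which $\sum_l |x^l|^2$ is smallest. Suppose, for a contradiction, that $S(P) > \delta$. Let $f$ be the polynomial $f(x) = \langle P_x[k] \rangle$. For $i \ne j$, let $R_{ij} \langle P \rangle$ be the mixed volume obtained from $\langle P \rangle$ by replacing $P_i$ with a second copy of $P_j$.

We first show that $R_{ij} \ge 1$. For $t > 0$, replace $P_i$ by $P_i + t P_j$. The new tuple has mixed volume $(1 + t R_{ij}) \langle P \rangle$ and polynomial $f_t(x) = f(x + t x_i e_j)$. Let $x(t) \in \Sigma^\circ$ minimize $f_t/\Pi$, and let $c_t$ be the minimum. Then
\[1 \le \frac{f(x(t))}{\Pi(x(t))} \le c_t \le f_t(u) \longrightarrow 1 \qquad \text{as } t \to 0.\]
By Lemma \ref{lem:normalization}(b) and compactness, $x(t) \to u$. The same lemma gives
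\[c_t \ge \frac{\Pi(x(t) + t x_i(t) e_j)}{\Pi(x(t))} = 1 + t\, \frac{x_i(t)}{x_j(t)} = 1 + t + o(t).\]
Normalize the new tuple as in Lemma \ref{lem:normalization}(a). The dilation factors tend to $1$, so for small $t$ the result lies in $\mathcal F_\delta$. Its mixed volume is $(1 + t R_{ij}) \langle P \rangle / c_t$. By minimality, $1 + t R_{ij} \ge c_t$, and hence $R_{ij} \ge 1$.

Theorem \ref{thm:af} gives $R_{ij} R_{ji} \le 1$, so $R_{ij} = R_{ji} = 1$. Now replace the pair $(x^i, x^j)$ by
\[\big((1-t) x^i + t x^j, \ t x^i + (1-t) x^j\big).\]
This does not change $P_u$, so the tuple remains normalized. It does not change $\langle P \rangle$, since $R_{ij} = R_{ji} = 1$. For small $t > 0$ the new point is still in $\mathcal F_\delta$, and $\sum_l |x^l|^2$ has strictly decreased unless $x^i = x^j$. We conclude that all the $x^l$ are equal. But then $f = \sigma^k$ and $S(P) = 0$, which is a contradiction.
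\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By Lemma \ref{lem:local}, we may assume that $S(L) > \delta$. Take $P$ from Lemma \ref{lem:descent} and apply Lemma \ref{lem:local} to it:
\[\eps(L) \ge \eps(P) \ge \min\Big\{ \frac{1}{6400\, k^{11}}, \ \frac{1}{10^5 k^{12}} \Big\} = \frac{1}{10^5 k^{12}}. \qedhere\]
\end{proof}

\section{The polarized inequality in high dimensions}\label{sec:high_dim}

The case $m = 1$ of Theorem \ref{thm:high_dim} and of Proposition \ref{prop:general} is contained in Theorem \ref{thm:two_bodies}, so we assume that $k = m \ge 2$. We apply the notation of \S\ref{sec:stability} with $\C = (K_{k+1}, \dots, K_n)$ and $L = (K_1, \dots, K_k)$. By Lemma \ref{lem:normalization}(a), we may assume that $L$ is normalized. Thus
\[V_n(K_1, \dots, K_n) = 1 + \eps, \qquad \text{where } \eps = \eps(L) \ge 0.\]

Let $M_1, \dots, M_n$ be given by Corollary \ref{cor:selection}. Write $M_s = L_{v_s}$ with $v_s \in \{e_1, \dots, e_k\}$, and put
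\[p = \frac1n \sum_{s=1}^n v_s \in \Sigma, \qquad \mathcal H = \binom{n}{k}^{-1} \sum_{|I| = k} \langle M_I \rangle.\]
The corollary then reads
\begin{equation}\label{eq:goal}
V_n(-K_1, \dots, -K_k, \C) \le \binom nk \mathcal H.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Expand $\langle (M_1 + \dots + M_n)[k] \rangle = n^k b(p)$ and discard the terms in which an index $s$ is repeated. Since $b(p) \le 1$, we obtain
\begin{equation}\label{eq:crude}
\binom nk \mathcal H \le \frac{n^k}{k!}.
\end{equation}
As $V_n(K_1, \dots, K_n) \ge 1$, the proposition follows from \eqref{eq:goal}.
\end{proof}

For the sharp constant we need a bound on $\mathcal H - 1$ that vanishes together with the defect $S = S(L)$.

\begin{lem}\label{lem:average}
If $n \ge 256 k^7$, then $\mathcal H \le 1 + 256 k^7 S/n$.
\end{lem}

\begin{proof}
Let $T = \conv(\{p\} \cup N) \subset \Sigma$, and let $\|\cdot\|$ denote the maximum norm on $T$. By \eqref{eq:h_psi} and the convexity of $\psi$,
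\begin{equation}\label{eq:h_on_T}
\|h\| \le k \max\{\psi(p), S\} \le k (h(p) + S).
\end{equation}

Let $g$ be any polynomial of degree at most $k$, and let $x \in T$. Lemma \ref{lem:markov}, applied on the segment from $x$ to $z_i$, gives $|\partial_{z_i - x}\, g(x)| \le 2 k^2 \|g\|$. Since $e_i - e_j = 2(k-1)(z_j - z_i)$, it follows that $\|\partial_{e_i - e_j}\, g\| \le 8 k^3 \|g\|$. Let $D_s$ be the derivative in the direction $v_s - p$. This direction is a convex combination of vectors $e_i - e_j$, so
\begin{equation}\label{eq:derivative}
\|D_s g\| \le 8 k^3 \|g\|.
\end{equation}

Regard $h$ as the homogeneous polynomial $\sigma^k - b$, and let $\tilde h$ be its symmetric $k$-linear polarization. Then $1 - \mathcal H$ is the average of $\tilde h(v_{s_1}, \dots, v_{s_k})$ over all $k$-tuples of distinct indices. Substitute $v_s = p + (v_s - p)$ and expand. With $(n)_j = n(n-1) \cdots (n-j+1)$, this gives
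\begin{equation}\label{eq:expansion}
1 - \mathcal H = \sum_{j=0}^k \frac{1}{(n)_j}\, E_j h(p),
\end{equation}
where $E_j$ is the $j$-th elementary symmetric polynomial in the commuting operators $D_1, \dots, D_n$. In terms of the power sums $Q_\ell = \sum_s D_s^\ell$, we have
\[E_j = \frac{1}{j!} \sum_{\rho \in \mathfrak S_j} \sgn(\rho) \prod_{c \text{ a cycle of } \rho} Q_{|c|}.\]
By the definition of $p$ we have $Q_1 = 0$. Hence $E_1 = 0$, and only permutations without fixed points contribute to $E_j$. Such a permutation has at most $j/2$ cycles, so \eqref{eq:derivative} yields
\[|E_j h(p)| \le n^{j/2} (8 k^3)^j \|h\|.\]
Our assumption on $n$ implies that $(n)_j \ge n^j/2$ for $j \le k$, and that $8 k^3/\sqrt n \le 1/2$. By \eqref{eq:expansion} and \eqref{eq:h_on_T},
\[|1 - \mathcal H - h(p)| \le 2 \|h\| \sum_{j \ge 2} \Big(\frac{8 k^3}{\sqrt n}\Big)^j \le \frac{256 k^7}{n} \big(h(p) + S\big).\]
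Since $h(p) \ge 0$ and $256 k^7 \le n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high_dim}]
Let $n \ge 10^5 k^{14}$. By \eqref{eq:goal}, it suffices to show that $\mathcal H \le 1 + \eps$. Theorem \ref{thm:stability} leaves two cases.

If $\eps \ge S/(64 k^4)$, then Lemma \ref{lem:average} gives
\[\mathcal H \le 1 + \frac{16384\, k^{11}}{n}\, \eps \le 1 + \eps.\]

If instead $\eps \ge 10^{-5} k^{-12}$, we use \eqref{eq:crude}. Since $(n)_k/n^k \ge 1 - k^2/(2n)$ and $k^2 \le n$, we obtain
\[\mathcal H \le \frac{n^k}{(n)_k} \le 1 + \frac{k^2}{n} \le 1 + \frac{1}{10^5 k^{12}} \le 1 + \eps.\]

In both cases the left-hand side of \eqref{eq:polarized} is at most $\binom nk (1 + \eps) = \binom nk V_n(K_1, \dots, K_n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEFO} S. Artstein-Avidan, K. Einhorn, D. Florentin and Y. Ostrover, \emph{On Godbersen's conjecture}, Geom. Dedicata \textbf{178} (2015), 337--350.

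\bibitem{ASS} S. Artstein-Avidan, S. Sadovsky and R. Sanyal, \emph{Geometric inequalities for anti-blocking bodies}, Commun. Contemp. Math. \textbf{25} (2023).

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{Ego} G. P. Egorychev, \emph{The solution of van der Waerden's problem for permanents}, Adv. Math. \textbf{42} (1981), 299--305.

\bibitem{FPS} O. Friedland, E. Putterman and M. Szusterman, \emph{The equality case in Godbersen's inequality and its generalizations}, arXiv:2610.04527 (2026).

\bibitem{FKMW} F. Fry\v{s}, J. Kotrbat\'y, M. A. Mouamine and S. Wang, \emph{Higher-order Godbersen inequality and a characterization of simplices via the face lattice}, arXiv:2610.06806 (2026).

\bibitem{God} C. Godbersen, \emph{Der Satz vom Vektorbereich in R\"aumen beliebiger Dimension}, Dissertation, G\"ottingen, 1938.

\bibitem{Gur} L. Gurvits, \emph{A polynomial-time algorithm to approximate the mixed volume within a simply exponential factor}, Discrete Comput. Geom. \textbf{41} (2009), 533--555.

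\bibitem{JL} C. Jiang and Z. Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math. Z. \textbf{305} (2023).

\bibitem{KM} J. Kotrbat\'y and M. A. Mouamine, \emph{Godbersen's conjecture and the $L_p$-Rogers--Shephard inequality}, arXiv:2607.20387 (2026).

\bibitem{LX} B. Lehmann and J. Xiao, \emph{Correspondences between convex geometry and complex geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).

\bibitem{PR} V. Powers and B. Reznick, \emph{A new bound for P\'olya's theorem with applications to polynomials positive on polyhedra}, J. Pure Appl. Algebra \textbf{164} (2001), 221--229.

\bibitem{RS} C. A. Rogers and G. C. Shephard, \emph{The difference body of a convex body}, Arch. Math. \textbf{8} (1957), 220--233.

\bib```
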